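# On the spectral sequence and the comparison theorem for knots in arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassiliev's spectral sequence for knots in a manifold of dimension $\ge 3$ is constructed directly on the space of all smooth curves. A lemma on convex sets replaces the sequence of finite-dimensional approximations and the stabilization of their spectral sequences.

His comparison theorem for finite-order invariants in nested 3-manifolds receives a separate elementary proof. This proof uses neither spectral sequences nor the four-term relation.

## Introduction

Finite-order invariants arose in Vassiliev's study [V1] of singular curves in $\mathbb R^3$. Lin [L] and Kalfagianni [K] then treated them in certain classes of 3-manifolds.

In [V2] Vassiliev extended his method to every manifold of dimension $n\ge3$. The main result there is a spectral sequence. For $n\ge4$ it computes the cohomology of the space of curves relative to the space of knots. For $n=3$ it describes the finite-order invariants and the obstructions to their existence. Its principal application is a comparison theorem (Theorems 1 and 1′ of [V2]), which contains Lin's theorem on 2-connected manifolds.

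We prove both results, as Theorems A and B. The two proofs are independent of each other and of the propositions of [V2]. They rest on three observations.

**1. The discriminant can be resolved over the whole space of curves.**

The construction in [V2] needs nondegenerate approximating spaces and exhausting sequences of them. It also needs stabilization maps, defined through filtered tubular neighborhoods of singular spaces. Reis and Weiss [RW] work out such a scheme in detail for a related problem, using semialgebraic geometry and cell-like maps.

We keep Vassiliev's resolution and its two filtrations, but allow its simplices to degenerate into arbitrary convex sets in a fixed vector space. The complement of the resolution is then open, and ordinary singular cohomology suffices. Degenerate resolutions and Veronese embeddings were used over finite-dimensional bases by Mostovoy [M]; see also [AKY]. Our groups are modeled on the bivariant groups of Fulton and MacPherson [FM].

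**2. Generic families are needed only one at a time.**

Convergence amounts to the vanishing of one homology group, and each cycle lies in some generic family. No limit over families is taken. For $n\ge4$ there are also the spectral sequences of Sinha [Si] and Moriya [Mo], which rest on the connectivity estimates of embedding calculus. These estimates are not used here.

**3. Local integrability conditions can be moved without being computed.**

We integrate invariants of singular knots along generic paths, as in [L], [St] and [K]. Those papers derive and check the relation attached to each singularity of codimension two. We instead carry a small loop around the singular curve into the smaller manifold, where its integral is known to vanish.

Section 1 contains the statements and the proof of Theorem B. Section 2 contains the proof of Theorem A.

## 1. Main results and the elementary argument

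### 1.1. Configurations and routes.

Let $M$ be a smooth $n$-manifold without boundary, $n\ge3$, possibly non-compact or non-orientable. Let $S$ be an oriented circle or, in the case of links, a finite disjoint union of such circles. Put $X=C^\infty(S,M)$. Let $K\subset X$ be the set of embeddings, and let $\Sigma=X\setminus K$. Cohomology has coefficients in an abelian group $G$.

A *chord* is an unordered pair of points of $S$, and it is *diagonal* if they coincide. Chords form a compact space $\Psi$. For $f\in X$, let $Z(f)$ consist of the chords $\{x,y\}$ with $x\ne y$ and $f(x)=f(y)$, and of the chords $\{x,x\}$ with $f'(x)=0$. Thus $f\in\Sigma$ if and only if $Z(f)\neq\emptyset$. Moreover,

$$\{(f,\psi):\psi\in Z(f)\}\ \text{ is closed in } X\times\Psi. \tag{1}$$

Near the diagonal this follows from Rolle's theorem, applied to each coordinate.

Regard a finite set $E$ of chords as a graph, and let $\delta(E)$ be the number of its vertices. Call $E$ *independent* if its non-diagonal chords form a forest. The *complexity* $i(E)$ is the largest size of an independent subset. Counting in each component gives $\delta(E)\le2i(E)$ and $|E|\le i(E)^2$.

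The set $\bar E$ is obtained by adding all non-diagonal chords whose ends are connected in $E$. A *configuration* is a finite set $J$ with $J=\bar J$. The configurations of complexity $i$ with $\delta$ vertices form a $\delta$-manifold $\mathcal C_{i,\delta}$, which finitely covers the space of $\delta$-point subsets of $S$. Put

$$\beta_{i,\delta}=\{(f,J)\in X\times\mathcal C_{i,\delta}: J\subset Z(f)\},\qquad \beta_i=\beta_{i,2i},\qquad\beta_0=X.$$

For $\delta=2i$, a configuration consists of $i$ disjoint non-diagonal chords. For $\delta=2i-1$, it consists of such chords and one further component, which is a triangle or a diagonal chord. The path components of the spaces $\beta_i$ are called *routes*.

### 1.2. Indices and weight systems.

Let $n=3$. A curve is *regular* if it is an immersion whose only multiple points are transverse double points.

Near a regular curve with $i$ double points, $\Sigma$ is a union of $i$ transverse hypersurfaces, called *walls*. A *normal family* is a small $i$-parameter family transverse to their intersection. We identify it with $\mathbb R^i$ so that the walls are the coordinate hyperplanes. A local orientation of $M$ at a double point selects the positive side of its wall, by the usual sign of a crossing.

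A knot invariant gives a function on the orthants of a normal family. A class in $H^1(X,K)$ gives such a function modulo constants. The alternating sum over the orthants is the *index* of the invariant, or (for $i\ge1$) of the class, at the curve. The *order* is $\le d$ if the index vanishes at all regular curves with more than $d$ double points. We write $\mathcal V_d(M)$ for the group of knot invariants of order $\le d$.

The index lies naturally in the stalk of a local system $sG$ on $\beta_i$. This is $G$ twisted by the orientations of $M$ at the $i$ marked double points. If $M$ is oriented, then $sG=G$.

**Definition.** A *weight system* is an element $w\in H^0(\beta_i;sG)$ satisfying two relations.

- *One-term relation.* It vanishes on curves obtained by opening a cusp into a small loop.
- *Four-term relation.* Take a curve with $i-2$ transverse double points and one triple point with independent tangents. It has a normal family $\mathbb R^{i+1}$, whose first three walls correspond to the pairs of branches at the triple point. Let $w_j^\pm$ be the values of $w$ on the two halves of the $j$-th axis. Then $w_1^+-w_1^-=w_2^+-w_2^-=w_3^+-w_3^-$.

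### 1.3. The two theorems.

**Theorem A.** *There are graded groups and maps $0=F_0^*\to F_1^*\to\cdots\to H^*(X,K)$ and a spectral sequence $E_r^{p,q}\Rightarrow\varinjlim_d F_d^{p+q+1}$. They are natural under open embeddings of manifolds and have the following properties.*

*a) $E_1^{p,q}=0$ unless $p<0$ and $q+(n-2)p\ge0$. The column $p=-i$ is computed by a finite auxiliary spectral sequence, whose initial groups in total degree $p+q$ are*

$$H^{p+q+\delta-(n-1)i}(\beta_{i,\delta};L\otimes G),\qquad\delta\le2i.$$

*The local system $L$, given by (6) below, is free of rank $\prod(a_j-1)!$, where the $a_j$ are the numbers of vertices in the components of the configuration.*

*b) The map $F_d^m\to H^m(X,K)$ is bijective for $m\le(n-3)(d+1)$ and injective for the next value of $m$. Hence for $n\ge4$ the spectral sequence converges to $H^*(X,K)$.*

*c) Let $n=3$. Then $F_d^1$ is the group of classes of order $\le d$, and $E_1^{-i,i}$ is the group of weight systems. The latter is the kernel of a map*

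$$\partial:H^0(\beta_i;sG)\to H^0(\beta_{i,2i-1};L\otimes G).$$

*A weight system is the $i$-th index of a class of order $\le i$ if and only if all its differentials vanish. These obstructions lie in subquotients of the groups $E_1^{-j,j+1}$, $j<i$. Each of these groups is an extension of a subgroup of $H^1(\beta_j;sG)$ by a subgroup of $\operatorname{coker}\partial$. Finally, $\mathcal V_d/\mathcal V_0=\ker(F_d^1\to H^1(X))$.*

**Remark.** For $n=3$ and $m\ge2$, the finite-order classes are the image of $\varinjlim F_d^m$ in $H^m(X,K)$. This is how we read the statement in [V2] that the sequence converges to a subgroup. Injectivity in these degrees is not proved there and is not claimed here.

Now let $M'$ be an open submanifold of an oriented 3-manifold $M$. For a route $I\subset\beta_j$, $j\ge0$, let $I'$ be its part formed by curves in $M'$.

**Theorem B.** *Suppose that every nonempty $I'$ is connected and that $H_1(I')\to H_1(I)$ is onto for such $I'$. Then the restriction $\mathcal V_d(M)\to\mathcal V_d(M')$ is onto for all $d$ and $G$. If, moreover, no $I'$ is empty, it is bijective.*

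This contains Theorem 1′ of [V2]. To obtain Theorem 1, let $M'$ and $M$ be connected and let $\pi_1M'\to\pi_1M$ be an isomorphism. The space $\beta_j$ fibers over $\mathcal C_{j,2j}$, and by smoothing its fiber is weakly equivalent to $\operatorname{Map}(S/J,M)$. Since $S/J$ is a graph, the components of this fiber depend only on $\pi_1M$. Hence every $I'$ is nonempty and connected. Surjectivity on $H_1$ therefore gives an isomorphism, where [V2] asserts a quotient.

**Remark.** When $\pi_1M'\cong\pi_1M$, the hypothesis for knots implies the hypothesis for links. Indeed, over a chord diagram without rotational symmetry the fibration above is trivial. So $H_1\operatorname{Map}(\Gamma,M')\to H_1\operatorname{Map}(\Gamma,M)$ is onto for connected graphs $\Gamma$ of arbitrarily large rank. Homotopy retracts and the Künneth formula extend this to all finite graphs. The exact sequence $H_1(\text{fiber})\to H_1(\text{total})\to H_1(\text{base};H_0(\text{fiber}))\to0$ then gives it for routes of links.

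### 1.4. Proof of Theorem B.

*General position.* Inside $\beta_j$, the jets of a curve at finitely many points can be perturbed freely, subject only to the equations of $J$. So the usual transversality argument applies. The condition that $Z(f)$ contain an enlargement of $J$ lying in $\mathcal C_{i,\delta}$ has codimension

$$3(i-j)-(\delta-2j)=(i-j)+(2i-\delta), \tag{2}$$

and a tangency of two branches adds $2$. Hence a generic path in $\beta_j$ consists of regular curves with $j$ double points, apart from finitely many wall crossings. In a generic two-parameter family, $Z(f)$ is always finite.

*Injectivity.* Suppose that no $I'$ is empty, and let an invariant of order $\le j$ vanish in $M'$. Its $j$-th index does not change along generic paths, so it is constant on each route $I$. It is zero on $I'$, hence everywhere. Descending on $j$ shows that the invariant is zero.

*Surjectivity.* Call a curve $f$ with finite $Z(f)$ *compressible* if the map of the graph $S/Z(f)$ to $M$ is homotopic to a map into $M'$. A regular curve is compressible exactly when its route has $I'\ne\emptyset$.

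Given $v\in\mathcal V_d(M')$, we construct an isotopy invariant $w$ of regular curves in $M$. It will equal the index of $v$ on curves in $M'$, and vanish on incompressible curves and on curves with more than $d$ double points. At each double point it will satisfy

$$w(f_+)-w(f_-)=w(f_\times), \tag{3}$$

where $f_\pm$ are the two resolutions of that point. Its restriction to knots is then the required extension of $v$.

We descend on $j$, starting from $j=d$. Assume that $w$ has been defined, with these properties, on curves with more than $j$ double points. Let $I\subset\beta_j$ be a route. If $I'=\emptyset$, the curves on its walls are incompressible, and we put $w=0$ on $I$.

Suppose that $I'\ne\emptyset$. For a generic path $\gamma$ in $I$, let $\int_\gamma w$ be the sum of the values of $w$ at its wall crossings, taken with the signs of the crossings. If $\gamma$ lies in $I'$, this is the increment of the index of $v$. In particular, it vanishes for loops in $I'$.

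**Proposition 1.** *Let $(f,J)\in I$ belong to a generic two-parameter family. Then $\int_\gamma w=0$ for all generic loops $\gamma$ in some neighborhood of $(f,J)$.*

*Proof.* Suppose first that $f$ is compressible, as it always is in the situation of Theorem 1 of [V2]. Let $S_0$ be the finite set of ends of chords in $Z(f)$. Ambient isotopies preserve the integrals, and one of them moves the points of $f(S_0)$ along the compressing homotopy. So we may assume that $f$ is homotopic into $M'$ relative to a neighborhood of $S_0$.

Put this homotopy $f_s$, $0\le s\le1$, in general position. A generic one-parameter family of arcs has no cusps and misses the finite set $f(S_0)$. Hence $Z(f_s)=Z(f)$ except at finitely many *exceptional* values $s\in(0,1)$. At each of these, $f_s$ passes through one further transverse double point, whose ends lie outside $S_0$.

Choose a smooth function $\chi:S\to[0,1]$ equal to $1$ near $S_0$. Take its support so small that it avoids the ends of the exceptional double points and that $f_s=f$ on it. Put $f_s=f$ for $s\le0$. Fix a Riemannian metric, and for a curve $g=\exp_f\xi$ near $f$ set

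$$g_s=\begin{cases}\exp_f\big((\chi-s(1-\chi))\,\xi\big),&-1\le s\le0,\\ \exp_{f_s}(\chi\,\xi),&\phantom{-}0\le s\le1.\end{cases}$$

Then $g_{-1}=g$. If $g$ is close enough to $f$, then $g_1$ lies in $M'$ and

$$Z(g_s)=Z(g)\cup\big(Z(f_s)\setminus Z(f)\big)\quad\text{for all }s. \tag{4}$$

Indeed, by (1) and compactness, each pair $(s,\psi)$ with $\psi\in Z(g_s)$ is close to such a pair for the family $f_s$. So there are two possibilities. Either both ends of $\psi$ lie in the interior of $\{\chi=1\}$, where $g_s=g$, or $s>0$ and both ends lie outside the support of $\chi$, where $g_s=f_s$.

Let $\gamma=(g^t,J^t)$ be a generic loop near $(f,J)$, crossing walls at times $t_a$ with signs $\varepsilon_a$. By (4), for non-exceptional $s$ the loop $\gamma_s=(g_s^t,J^t)$ is generic and has the same crossing times and signs. So $\int_{\gamma_s}w$ can change only at an exceptional $s$. By (3), its jump there is

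$$\pm\sum_a\varepsilon_a\,w(g_s^{t_a}).$$

For this $s$ the curves $g^t_s$ form a generic loop in $\beta_{j+1}$, where $w$ is already defined. By (3) again, the sum is the total increment of $w$ around that loop, which is zero. Therefore $\int_\gamma w=\int_{\gamma_1}w=0$, because $\gamma_1$ lies in $I'$.

Now let $f$ be incompressible. Then $S/Z(f)\ne S/J$. By (2), $f$ is an immersion with pairwise transverse branches. It has one new double point, a third branch through a marked double point, or two new double points.

In the first two cases, the graph of any nearby wall curve becomes that of $f$ after collapsing at most one short arc. So all these curves are incompressible, and $w$ vanishes on them. In the last case $w(f)=0$, so by (3) $w$ is constant along each of the two walls through $f$. A small loop crosses each wall algebraically zero times. $\Box$

Let $\gamma$ now be any generic loop in $I$. By hypothesis it is homologous to a generic loop $\gamma'$ in $I'$. Thus $\gamma-\gamma'$ bounds a map of a compact oriented surface to $I$, which we put in general position. Triangulate the surface so that each triangle lies in a neighborhood given by Proposition 1, and perturb the edges to generic paths. Summing over the triangles gives $\int_\gamma w=\int_{\gamma'}w=0$.

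Fix a regular curve $g_0$ with $j$ double points in $I'$, and let $w(g_0)$ be the index of $v$ at it. Put $w(g)=w(g_0)+\int_{g_0}^gw$, the integral being taken along any generic path. This is well defined and satisfies (3). It agrees with the index of $v$ throughout $I'$, because $I'$ is connected. This completes the induction and proves Theorem B. $\Box$

## 2. Construction of the spectral sequence

### 2.1. Supports with convex fibers.

For a locally closed subset $T$ of a space $Y$, put $H^*(Y|T)=H^*(U,U\setminus T)$, where $U$ is any open set containing $T$ as a closed subset. If $T'$ is closed in $T$, the sequence of a triple reads

$$\cdots\to H^m(Y|T')\to H^m(Y|T)\to H^m(Y|T\setminus T')\to H^{m+1}(Y|T')\to\cdots. \tag{5}$$

Let $Y$ be metrizable, and let $D$ be a closed ball in an oriented Euclidean space $W$ of dimension $N$. For closed sets $T\subset Y$ and $R\subset T\times D$, the Künneth formula gives a map

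$$\pi_*:H^{m+N}(Y\times W|R)\to H^{m+N}(Y\times W|T\times D)\cong H^m(Y|T).$$

It does not depend on $D$. It is compatible with the sequences (5), with composition of projections, and with pullback along maps to $Y$.

**Proposition 2.** *If the fiber $R_p$ is nonempty and convex for every $p\in T$, then $\pi_*$ is an isomorphism.*

*Proof.* Consider

$$O(R)=\{(p,y,u)\in Y\times W\times W:\ \langle u,y-z\rangle>0\text{ for all }z\in R_p\}.$$

This set is open, because $R$ is closed and $D$ is compact. Its projections to the coordinates $(p,y)$ and $(p,u)$ have convex fibers. So each is a homotopy equivalence onto its image: a partition of unity gives a section, and straight segments give a homotopy to that section.

By the separation theorem, the first image is the complement of $R$. The second image is the complement of $T\times\{0\}$. The same statements hold with $T\times D$ in place of $R$.

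The second projection now shows that the inclusion $O(T\times D)\subset O(R)$ is a homotopy equivalence. The first then shows the same for the inclusion of the complement of $T\times D$ in the complement of $R$. $\Box$

### 2.2. The resolution and its filtration.

Consider the symmetric functions on $S\times S$ that are trigonometric polynomials of degree $\le k$ on each torus. Let $V_k$ be the dual vector space, and let $\Upsilon:\Psi\to V_k$ be evaluation.

Call $k$ *large for $d$* if the values and first derivatives of such a function can be prescribed at any $2d^2$ chords. At a diagonal chord we prescribe only the derivative along the diagonal. All sufficiently large $k$ have this property, by Hermite interpolation followed by symmetrization.

A *family* is a metrizable space $P$ with a continuous map $p\mapsto f_p$ to $X$. The main example is $P=X$. Put

$$\sigma=\{(p,y)\in P\times V_k:\ y\in\operatorname{conv}\Upsilon(Z(f_p))\}.$$

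Define $\sigma_d\subset\sigma$ by requiring $y\in\operatorname{conv}\Upsilon(E)$ for some $E\subset Z(f_p)$ with $i(E)\le d$. Refine this filtration by ordering the pairs $(i(E),\delta(E))$ lexicographically.

All these sets are closed. Indeed, by Carathéodory's theorem a point of $\sigma$ needs only boundedly many chords. Given a convergent sequence of points, we may therefore assume that the chords and their weights converge, and apply (1).

Neither $\delta$ nor $i$ can increase in this limit. For $\delta$ this is clear. For $i$, note that a small perturbation of an independent set only splits vertices of a forest and inserts at most one edge at each split vertex. This creates no cycle, so the set stays independent.

Let $k$ be large for $d$. Then a point of $\sigma_d$ has a unique expression as a positive combination of a set of chords of complexity $\le d$. Hence for $k'>k$ the projection $V_{k'}\to V_k$ is bijective on $\sigma_d$. It maps $\sigma$ onto $\sigma$ with convex fibers. Put

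$$h^m(T)=H^{m+\dim V_k}(P\times V_k|T),$$

where $T$ is $\sigma$, a term of the filtration, or a difference of two such sets. By Proposition 2, these groups and their sequences (5) are independent of large $k$. The same proposition gives

$$h^m(\sigma)=H^m(P,P\setminus\Sigma),$$

where $\Sigma$ also denotes its preimage in $P$.

Set $F_d^m=h^m(\sigma_d)$. The sequences (5) form an exact couple with

$$E_1^{-i,q}=h^{q-i+1}(\sigma_i\setminus\sigma_{i-1}).$$

Since $\sigma_0=\emptyset$, its spectral sequence converges to $\varinjlim F_d^*$. Everything is natural in $P$, and in particular under open embeddings of manifolds.

### 2.3. The initial term.

For a family $P$ put $\beta_{i,\delta}(P)=\{(p,J)\in P\times\mathcal C_{i,\delta}:J\subset Z(f_p)\}$. Locally this set is defined by $ni$ equations, $n$ for each chord of a maximal independent subset of $J$.

Call $P$ *generic* if it is a finite-dimensional smooth family and these equations have independent differentials at their zeros, for all $i$ and $\delta$. In that case

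$$\dim\beta_{i,\delta}(P)=\dim P+\delta-ni\le\dim P-i,$$

so $\sigma=\sigma_{\dim P}$. For such a family, Alexander duality identifies $h^m(T)$ with the Borel–Moore group $\bar H_{\dim P-m}(T)$ used in [V2].

For a configuration $J$, put

$$A(J)=\{\mu\in(-2,2)^J:\overline{\operatorname{supp}\mu}=J\},\qquad \Delta(J)=\Big\{\mu\in A(J):\mu\ge0,\ \sum\mu_\psi=1\Big\}.$$

The set $A(J)$ is open in $\mathbb R^J$. The set $\Delta(J)$ is closed in $A(J)$ and is a union of open faces of a simplex. The next fact is classical, and we include a proof.

**Proposition 3.** *The group $\bar H_*(\Delta(J);\mathbb Z)$ is concentrated in degree $i(J)-1$, where it is free of rank $\prod(a_j-1)!$.*

*Proof.* Up to a shift, the cellular complex is the tensor product of the complexes of connected graphs on $a_j$ labeled vertices. We show by induction that the complex for $a$ vertices has homology $\mathbb Z^{(a-1)!}$, in the degree of graphs with $a-1$ edges. This is clear for $a=1$.

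Filter by the number of edges not containing the last vertex. Fix the graph on the other vertices, with components $C_1,\dots,C_r$. The last vertex must be joined to a nonempty subset of each $C_l$. This gives a tensor product of chain complexes of simplices, whose homology is one copy of $\mathbb Z$, with $r$ edges at the last vertex.

The next differential preserves $r$, and hence the partition into components. By induction its homology is free and concentrated on graphs with $r+\sum(|C_l|-1)=a-1$ edges. Its rank is the sum of $\prod(|C_l|-1)!$ over all partitions. This sum counts permutations of $a-1$ objects by their cycles. $\Box$

Let $B_{i,\delta}$ be the layer of the refined filtration corresponding to $(i,\delta)$. Let $\nu$ be the normal bundle, of rank $ni$, defined by the equations of $\beta_{i,\delta}$. Put

$$L=\bar H_{i-1}(\Delta(J);\mathbb Z)\otimes\operatorname{or}(\mathcal C_{i,\delta})\otimes\operatorname{or}(\nu). \tag{6}$$

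**Proposition 4.** *If $P=X$ or $P$ is generic, there is an isomorphism, natural in $P$,*

$$h^m(B_{i,\delta})\cong H^{m-1+\delta-(n-1)i}(\beta_{i,\delta}(P);L\otimes G).$$

*Proof.* Take $k$ large for $i$. Work over one component $\mathcal C$ of $\mathcal C_{i,\delta}$, and write $B$ and $\beta$ for the corresponding parts of the two spaces. The number $e=|J|$ is constant on $\mathcal C$, and the sets $A(J)$ form a bundle $A\to\mathcal C$ of total dimension $\delta+e$.

The map $(J,\mu)\mapsto\sum\mu_\psi\Upsilon(\psi)$ embeds $A$ in $V_k$. It is an injective immersion by interpolation, because the support of $\mu$ reaches every vertex of $J$. To see that the inverse is continuous, take a sequence in $A$ whose images converge to the image of $(J,\mu)$. Pass to a subsequence in which the vertices and weights converge. By interpolation the limiting combination is $\mu$. It has $\delta$ vertices, so no vertices have collided, and the subsequence converges to $(J,\mu)$.

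We thus have inclusions

$$B\ \subset\ \beta\times_{\mathcal C}A\ \subset\ P\times A\ \subset\ P\times V_k.$$

The last two have codimensions $ni$ and $\dim V_k-\delta-e$, and both have tubular neighborhoods.

This needs comment only for the middle inclusion when $P=X$. Taking 1-jets at the vertices maps $X\times A$ to a finite-dimensional jet bundle over $A$. This map is locally trivial: reparametrizations move the vertices, and flows in $M$ that depend on the parameter and are cut off near a vertex move its 1-jet freely. The space $\beta\times_{\mathcal C}A$ is the preimage of a closed submanifold, whose tubular neighborhood we pull back.

Two Thom isomorphisms now give

$$h^m(B)\cong H^{m+\delta+e-ni}(\beta\times_{\mathcal C}A\,|\,B),$$

with coefficients twisted by $\operatorname{or}(A)\otimes\operatorname{or}(\nu)$. The pair on the right is a bundle over $\beta$ with fiber $(A(J),A(J)\setminus\Delta(J))$. By Alexander duality and Proposition 3, this fiber has cohomology only in degree $e-i+1$. The Serre spectral sequence therefore has one row and gives the stated formula. The orientation of $\mathbb R^J$ occurs twice in the coefficients and cancels.

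Naturality holds because the Thom classes are pulled back from $V_k$ and from the jet bundle. $\Box$

Since $\delta\le2i$, we obtain

$$h^m(\sigma_i\setminus\sigma_{i-1})=0\quad\text{for }m\le(n-3)i. \tag{7}$$

The filtration by $\delta$ gives the auxiliary spectral sequence. This proves Theorem A(a).

### 2.4. Convergence.

We use the multijet transversality theorem [GG, Ch. II, Theorem 4.13]. It says that the smooth maps whose multijet extension is transverse to a given submanifold of the multijet bundle form a residual set.

Applied to maps $P\times S\to M$, it shows that every smooth finite-dimensional family can be approximated by generic ones. For $n=3$ we may also require that regular curves with exactly $i$ double points be dense in each $\beta_{i,2i}(P)$, since further chords and tangencies have positive codimension. Call such generic families *test families*.

**Proposition 5.** *Let $m_0=(n-3)(d+1)$, and let $P=X$ or let $P$ be generic. Then $h^m(\sigma\setminus\sigma_d)=0$ for $m\le m_0$. For $P=X$, a class in $h^{m_0+1}(\sigma\setminus\sigma_d)$ is zero if its pullback to every test family is zero.*

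*Proof.* For generic $P$ the filtration is finite, so the vanishing follows from (7). By §2.2 it holds for one fixed $k$ that is large for $d$, whatever the dimension of $P$. Taking $G=\mathbb Q/\mathbb Z$, we see that the pair

$$\big((P\times V_k)\setminus\sigma_d,\ (P\times V_k)\setminus\sigma\big) \tag{8}$$

has no integral homology in degrees $\le m_0+\dim V_k$.

For the family $X$, any homology class of (8) is carried by a map $(g,y):Q\to X\times V_k$ of a finite polyhedral pair $(Q,Q_0)$. Embed $Q$ in a Euclidean space, and extend $g$ by retraction to an open neighborhood $P$ of $Q$. Approximate the extension by a test family $\tilde g$.

Both sets in (8) are open, and $Q$ is compact. So for a close enough approximation, $(\tilde g,y)$ is homotopic to $(g,y)$ as a map of pairs. It factors through the pair (8) for $P$, by $q\mapsto(q,y(q))$. Thus every homology class comes from a test family. Both assertions follow by the universal coefficient theorem. $\Box$

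The sequence (5) for $\sigma_d\subset\sigma$ now proves Theorem A(b).

### 2.5. The three-dimensional case.

Let $n=3$. By Proposition 5, the groups $F_i^1$ are subgroups of $H^1(P,P\setminus\Sigma)$. By Proposition 4, the groups $h^*(B_{i,\delta})$ begin in degree $1+2i-\delta$. Hence $E_1^{-i,i}$ is the kernel of the auxiliary differential

$$\partial:H^0(\beta_{i,2i};L\otimes G)\to H^0(\beta_{i,2i-1};L\otimes G).$$

For the same reason, $E_1^{-i,i+1}$ is an extension of a subgroup of $H^1(\beta_{i,2i};L\otimes G)$ by a subgroup of $\operatorname{coker}\partial$.

Call the image of a class of $F_i^1$ in $H^0(\beta_{i,2i};L\otimes G)$ its *symbol*. The symbol vanishes exactly on $F_{i-1}^1$. An element of $E_1^{-i,i}$ is a symbol exactly when all its differentials vanish. It remains to translate these statements into the language of §1.2.

*The symbol is the index.* Let $P=\mathbb R^i$ be the normal family of a regular curve. Each nonempty $\beta_{j,\delta}(P)$ has $\delta=2j$ and is a disjoint union of coordinate subspaces. So $F^2_{i-1}=0$, and the symbol maps $F_i^1=H^1(P,P\setminus\Sigma)$ onto the stalk of $L\otimes G$ at the origin. Here $L$ has rank one.

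Omitting the $j$-th chord gives a closed subset of $\sigma_{i-1}$ with convex fibers over the union of the other walls. By Proposition 2, $F_{i-1}^1$ therefore contains every function on orthants that is independent of the $j$-th sign. These functions, for all $j$, generate the kernel of the alternating sum. So for $G=\mathbb Z$ the symbol equals the index times a generator of $L$. The case of general $G$ follows by tensoring.

This identifies $L\otimes G$ with $sG$ at regular curves, compatibly with isotopies by naturality. The identification also continues across walls. Indeed, in a normal family $\mathbb R^{i+1}$ of a regular curve, a function of the first $i$ signs lies in $F_i^1$. Both its symbol and its index are constant along the last axis. Generic paths meet only walls, so $L\otimes G\cong sG$ on all of $\beta_i$.

*The filtration is the order.* A class in $F_d^1$ has zero symbol, and hence zero index, at every level $i>d$.

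Conversely, let $\xi\in H^1(X,K)$ have order $\le d$. Its pullback to a test family $P$ lies in some $F_i^1$. If $i>d$, its symbol vanishes on a dense subset of $\beta_{i,2i}(P)$, so the pullback lies in $F_{i-1}^1$. Descending, we find that it lies in $F_d^1$. By Proposition 5, the image of $\xi$ in $h^1(\sigma\setminus\sigma_d)$ is zero, that is, $\xi\in F_d^1$.

The formula for $\mathcal V_d/\mathcal V_0$ follows from the exact sequence of the pair $(X,K)$.

*The kernel of $\partial$ consists of the weight systems.* The section $\partial w$ is locally constant, so it can be tested at one curve in each component of $\beta_{i,2i-1}$. We choose a curve whose only singularities are transverse double points and either one standard cusp or one triple point with independent tangents. By naturality, we may compute in a small generic family through it.

For a cusp, use the family $x\mapsto(x^2,x^3+ax,bx)$, with normal parameters at the double points. A small loop appears for $b=0$ and $a<0$. The layer $\sigma_i\setminus\sigma_{i-1}$ is a closed half-line times an open simplex, so its Borel–Moore homology vanishes. Thus $\partial$ is injective in this family, and $\partial w=0$ is the one-term relation.

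For a triple point, use its normal family $\mathbb R^{i+1}$. The layer consists of an open $i$-simplex and three strips. Each strip is an axis times an open $(i-1)$-simplex, attached along its middle to a facet of the $i$-simplex.

An element of $h^1=\bar H_i$ assigns coefficients to the simplex and the six half-strips, so that the jump across each strip equals the coefficient of the simplex. Hence $\partial w=0$ says that three expressions $\pm w_j^+\pm w_j^-$ coincide.

The indices of every integer function on the orthants must satisfy these equations. They take all values $w_j^-=c_j$, $w_j^+=c_j+c$, with arbitrary integers $c_1,c_2,c_3,c$. This forces the signs, and the equations are the four-term relation. Theorem A is proved. $\Box$
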